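\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,top=3cm,bottom=3cm,left=3.2cm,right=3.2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\GG}{\mathcal{G}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\GL}{GL}
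\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{\textbf{Linear determinantal representations and\\ algebraic cycles on hypersurfaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $X\subset\PP^n$ be a hypersurface of any degree, with any singularities. We classify, up to stable deformation, the square matrices of linear forms that degenerate only along $X$. The class of the cokernel in the Grothendieck group of $X$ is a complete invariant, and stably the only constraint on it is its Hilbert polynomial. In particular every algebraic cycle of degree zero on $X$ has a multiple which comes from such a matrix. The stable space of these matrices computes the higher $K$-theory of $\PP^n\setminus X$.
\end{abstract}

\section*{Introduction}

Let $k$ be an algebraically closed field, $F\in k[x_0,\dots,x_n]$ a nonzero form of degree $d\geq 1$, with $n\geq 2$, and $X\subset\PP^n$ its zero scheme. By a theorem of Backelin and Herzog \cite{BH} (see also \cite{HUB}), some power of $F$ is the determinant of a matrix of linear forms. The cokernel of such a matrix is an Ulrich sheaf supported on $X$. One would like to know all these matrices, and how much of the geometry of $X$ they see.

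In the classical cases the answer is given by algebraic cycles. The linear determinantal representations of a smooth plane curve form the complement of the theta divisor in its Jacobian \cite{Vi,B1}. Those of a smooth cubic surface correspond to its $72$ classes of twisted cubics \cite{B1}, and the Chern classes of Ulrich bundles of higher rank on it are described in \cite{CH}. Quadrics are governed by their Clifford modules \cite{BEH}. The Pfaffian representations of a smooth cubic threefold form an open subset of its intermediate Jacobian \cite{MT,Dr,B1}, and Comaschi \cite{Co} used elliptic quintics to construct Pfaffian representations in the singular case as well. These results rest on the special geometry of low degree or low dimension.

For a smooth hypersurface in general, Dhillon, Ramanathan and Visscher \cite{DRV} obtained obstructions to the existence of Ulrich bundles from the Grothendieck group of the complement. It is also known that, modulo linear sections, all Chern characters come from matrix factorizations whose entries have arbitrary degrees; see \cite{FK}. Here we show that \emph{linear} matrices already see all the cycles on $X$, and that stably they see nothing else.

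We call \emph{linear representation} of $X$ a square matrix $M$ of linear forms which is invertible at every point of $V:=\PP^n\setminus X$. If $F$ is irreducible, this means that $\det M$ is a power of $F$ up to a nonzero constant. The cokernel $\E_M$ has a class in the Grothendieck group $G_0(X)$ of coherent sheaves, and this class lies in
$$\N(X):=\{\alpha\in G_0(X)\mid \chi(\alpha(-j))=0\ \text{ for } 1\leq j\leq n-1\}.$$
We fix a matrix $U$ of linear forms with $U^d=F\cdot I$. Our main result is the following.

\begin{thm*}[Theorem \ref{main}]
Let $X\subset\PP^n$ be any hypersurface, and put $\ell=3\lceil n/d\rceil+7$.
\begin{itemize}
\item[(a)] For every $\alpha\in\N(X)$ and every $c\gg0$ there is a linear representation $M$ with $[\E_M]=\alpha+c[\E_U]$ and $F^{\ell}\E_M=0$.
\item[(b)] Let $M,M'$ be linear representations with the same determinant. Then $[\E_M]=[\E_{M'}]$ if and only if, for some $c$, the matrices $M\oplus U^{\oplus c}$ and $M'\oplus U^{\oplus c}$ are joined by a chain of polynomial paths of linear representations.
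\end{itemize}
\end{thm*}

The classification extends to the whole space of linear representations.

\begin{thm*}[Theorem \ref{homotopy}]
The stable space of linear representations of $X$ is weakly equivalent to the space of algebraic maps from $V$ to $\GL_\infty$. Its $i$-th algebraic homotopy group is $K_{i+1}(V)$, for every $i\geq0$.
\end{thm*}

The Riemann--Roch map attaches to $M$ a cycle class $\cyc(M)\in\CH_*(X)_\QQ$. When $X$ is smooth this is the Chern character of $\E_M$, corrected by an explicit polynomial in the hyperplane class.

\begin{thm*}[Theorems \ref{cycles} and \ref{charp}]
Every class $z\in\CH_*(X)_\QQ$ of degree zero has a positive multiple of the form $\cyc(M)$. If $X$ is smooth and $k$ has positive characteristic, one can take $\E_M$ to be an Ulrich bundle on $X$.
\end{thm*}

It follows that the Hodge conjecture, for all smooth projective varieties, is equivalent to an existence statement for matrices of linear forms (Corollary \ref{hodge}).

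The results have two limits. They are stable, and do not give the smallest matrix in a given class. Moreover the sheaves in part (a) are Ulrich sheaves on the scheme $\{F^\ell=0\}$. This scheme does not depend on $\alpha$, and $\ell=10$ whenever $d\geq n$; but in characteristic zero we do not prove that it can be replaced by $X$.

The basic device is Higman's linearization trick \cite{Hi}, which lowers the degree of the entries of a matrix by enlarging it. It also underlies the elementary proof of Bott periodicity \cite{AB} and the construction of determinantal representations from noncommutative realizations \cite{HMV}. In homogeneous coordinates the trick multiplies the determinant by a power of the homogenizing variable, and so adds a hyperplane to $X$. We avoid this by using the matrix $U$, a $d$-th root of $F$, in place of that variable.

The paper is organized as follows. Section 1 collects what we need on Ulrich sheaves and Grothendieck groups. In Section 2 we use Beilinson's resolution to represent a class of $\N(X)$ by a matrix of rational functions with poles of bounded order along $X$. Section 3 turns such matrices into linear ones, in a way that works in families. Section 4 contains the classification, and Section 5 the applications to algebraic cycles.

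\section{Preliminaries}

We write $S=k[x_0,\dots,x_n]$, $R=S[1/F]$ and $\OO=\OO_{\PP^n}$, and we denote by $i:X\hookrightarrow\PP^n$ the inclusion. The ring $R$ is $\ZZ$-graded, $V=\operatorname{Spec}R_0$, and $R_j=H^0(V,\OO(j))$. A matrix $g$ over $R$ has \emph{pole order at most $m$} if $F^mg$ has entries in $S$.

\subsection{Linear representations and Ulrich sheaves}

\begin{defn}
A \emph{rational representation} of $X$ of size $N$ is an $N\times N$ matrix with entries in $R_1$ which is invertible over $R$; in other words, an isomorphism $\OO(-1)^N|_V\to\OO^N|_V$. It is a \emph{linear representation} if its entries lie in $S_1$.

For a commutative $k$-algebra $A$ we define in the same way, using $R\otimes A$ and $S\otimes A$, the set $\LL_N(A)$ of linear representations and the set $\GG_{N,m}(A)$ of rational representations of pole order at most $m$. A \emph{polynomial path} of linear representations is an element $M(t)\in\LL_N(k[t])$; it joins $M(0)$ to $M(1)$.
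\end{defn}

A linear representation gives an exact sequence
$$0\longrightarrow\OO(-1)^N\xrightarrow{\ M\ }\OO^N\longrightarrow\E_M\longrightarrow0 .$$
By \cite[Prop.~2.1]{ES}, for a coherent sheaf $\E$ on $\PP^n$ with support in $X$ the following conditions are equivalent:
\begin{itemize}
\item $\E\simeq\E_M$ for a linear representation $M$;
\item $H^*(\E(-j))=0$ for $1\leq j\leq n-1$;
\item the direct image of $\E$ under the projection to $\PP^{n-1}$ from a point of $V$ is a trivial bundle.
\end{itemize}
Such a sheaf is called an \emph{Ulrich sheaf}.

\begin{rmk}
The sheaf $\E_M$ need not be an $\OO_X$-module: take $F=x_0$ and $M=\left(\begin{smallmatrix}x_0&x_1\\0&x_0\end{smallmatrix}\right)$, and see \cite{KV} for a general discussion. If $M^{-1}$ has pole order at most $\ell$, then $F^\ell\E_M=0$. If $F\E_M=0$ and $X$ is smooth, then $\E_M$ is a vector bundle on $X$, called an \emph{Ulrich bundle}.
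\end{rmk}

The next result is due to Backelin and Herzog \cite{BH}. We recall the construction.

\begin{prop}\label{root}
There is a square matrix $U$ of linear forms, of some size $u\geq1$, such that $U^d=F\cdot I_u$.
\end{prop}

\begin{proof}
Write $F=\sum_{a=1}^s\prod_{j\in\ZZ/d}l_{a,j}$ with $l_{a,j}\in S_1$, and let $\xi\in k$ be a root of the $d$-th cyclotomic polynomial. On the free module with basis $(e_j)_{j\in\ZZ/d}$ put $Ke_j=\xi^je_j$ and $C_ae_j=l_{a,j}e_{j+1}$. The matrices
$$U_a=K^{\otimes(a-1)}\otimes C_a\otimes I^{\otimes(s-a)}$$
satisfy $U_a^d=\prod_jl_{a,j}\cdot I$, and $U_bU_a=\xi U_aU_b$ for $a<b$. The Gaussian binomial coefficients $\binom{d}{j}_\xi$ vanish for $0<j<d$. Hence $U=\sum U_a$ satisfies $U^d=\sum U_a^d=F\cdot I$.
\end{proof}

We fix $U$ and $u$ for the rest of the paper.

\subsection{Grothendieck groups}

By d\'evissage, $G_0(X)$ is also the Grothendieck group of coherent sheaves on $\PP^n$ with support in $X$. We put $\upsilon=[\E_U]$. The equality $U^d=F\cdot I_u$ gives
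\begin{equation}\label{upsilon}
u\,[\OO_X]=\upsilon+\upsilon(-1)+\dots+\upsilon(1-d).
\end{equation}

The group $K_0(\PP^n)$ is free on the classes $[\OO(-j)]$, $0\leq j\leq n$, and its elements are determined by their Hilbert polynomials. The Hilbert polynomial of a class $\alpha\in\N(X)$ has degree at most $n-1$ and vanishes at $-1,\dots,1-n$. It is therefore $\chi(\alpha)\binom{t+n-1}{n-1}$, so that
\begin{equation}\label{push}
i_*\alpha=\chi(\alpha)\,\bigl([\OO]-[\OO(-1)]\bigr).
\end{equation}
For $\alpha=[\E_M]$, the integer $\chi(\alpha)$ is the size of $M$.

Let $P,Q$ be torsion-free coherent sheaves on $\PP^n$ and let $g:P|_V\to Q|_V$ be an isomorphism. For $m\gg0$ the map $F^mg$ extends to an injection $P(-md)\to Q$. We set
$$\delta(g)=[\coker(F^mg:P(-md)\to Q)]-[\coker(F^m:P(-md)\to P)]\in G_0(X).$$
Since classes of cokernels add under composition of injections, $\delta(g)$ is independent of $m$ and
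$$\delta(g'g)=\delta(g')+\delta(g).$$
Suppose that $0\to P'\to P\to P''\to0$ and $0\to Q'\to Q\to Q''\to0$ are exact sequences of torsion-free sheaves, and that $g$ induces isomorphisms $g':P'|_V\to Q'|_V$ and $g'':P''|_V\to Q''|_V$. Then the snake lemma gives
\begin{equation}\label{additive}
\delta(g)=\delta(g')+\delta(g'').
\end{equation}
Finally, $\delta(M)=[\E_M]$ for a linear representation $M$.

We shall also use Quillen's localization sequence
\begin{equation}\label{localization}
K_1(\PP^n)\longrightarrow K_1(V)\xrightarrow{\ \partial\ }G_0(X)\xrightarrow{\ i_*\ }K_0(\PP^n),
\end{equation}
and the projective bundle formula $K_1(\PP^n)=k^*\otimes K_0(\PP^n)$; see \cite[\S\S5, 7, 8]{Qu} and \cite[Ch.~V]{We}. As $V$ is affine, $K_1(V)$ is the quotient of $\GL_\infty(R_0)$ by the subgroup generated by the elementary matrices. Up to a sign convention, $\partial$ sends an automorphism $ab^{-1}$, where $a,b:P\to Q$ are injections invertible on $V$, to $[\coker a]-[\coker b]$. Thus $\partial[g]=\pm\delta(g)$ for $g\in\GL_N(R_0)$.

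\section{Rational representations with prescribed class}

In this section we realize the classes of $\N(X)$ by rational representations. The pole orders will depend only on $n$ and $d$. We put $\nu=\lceil n/d\rceil$, and note that $U^{-j}=U^{\nu d-j}/F^\nu$ has pole order at most $\nu$ for $0\leq j\leq n$.

\begin{prop}\label{rational}
Let $\alpha\in\N(X)$. There are an integer $c\geq0$ and a rational representation $g$ with $\delta(g)=\alpha+c\upsilon$, such that $g$ has pole order at most $\nu+2$ and $g^{-1}$ has pole order at most $\nu+3$.
\end{prop}

\begin{proof}
\emph{Step 1: a contraction.} Write $\alpha=[G']-[G'']$ with $G',G''$ coherent $\OO_X$-modules. By Beilinson's theorem \cite{Be}, the object $G'\oplus G''[1]$ of $D^b(\PP^n)$ is isomorphic to a bounded complex $(P,D)$ whose terms are direct sums of line bundles $\OO(-j)$ with $0\leq j\leq n$.

Multiplication by $F$ is zero on $G'$ and on $G''$, so $F:P\to P(d)$ is zero in the derived category. There are no higher Ext groups from the terms of $P$ to those of $P(d)$, because $H^p(\OO(j))=0$ for $p>0$ and $j\geq-n$. Hence this chain map is null-homotopic: $D\eta+\eta D=F$ for some maps $\eta:P^p\to P^{p-1}(d)$.

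On $V$ put $s_0=\eta/F$ and $s=s_0Ds_0$. From $Ds_0+s_0D=1$ we get $Ds_0D=D$ and $Ds_0^2=s_0^2D$. Therefore
$$Ds+sD=1,\qquad s^2=0 .$$
So $(D+s)^2=1$, and
$$g_0=D+s:\ P^{\mathrm{odd}}|_V\longrightarrow P^{\mathrm{even}}|_V$$
is an isomorphism. Both $g_0$ and its inverse have pole order at most $2$.

\medskip
\emph{Step 2: the class of $g_0$.} Let $B^p\subset Z^p\subset P^p$ be the sheaves of boundaries and of cycles. They are torsion-free, and they agree on $V$. Consider the map
$$\varphi^p:(B^p\oplus B^{p+1})|_V\longrightarrow P^p|_V,\qquad(b,b')\longmapsto b+sb' .$$
With respect to the exact sequence $0\to Z^p\to P^p\to B^{p+1}\to0$, it induces the inclusion $B^p\subset Z^p$ and the identity of $B^{p+1}$. It is thus an isomorphism, and $\delta(\varphi^p)=[Z^p/B^p]$ by \eqref{additive}.

The direct sums $\varphi^{\mathrm{odd}}$ and $\varphi^{\mathrm{even}}$ have the same source $\bigoplus_pB^p|_V$. For a boundary $b$ we have $(D+s)b=sb$ and $(D+s)sb=b$, so $g_0\varphi^{\mathrm{odd}}=\varphi^{\mathrm{even}}$. It follows that
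$$\delta(g_0)=\sum_p(-1)^p[Z^p/B^p]=\alpha .$$

\medskip
\emph{Step 3: changing the twists.} Write $P^{\mathrm{even}}=\bigoplus_j\OO(-j)^{a_j}$ and $P^{\mathrm{odd}}=\bigoplus_j\OO(-j)^{b_j}$. By \eqref{push} we have $a_j=b_j$ for $j\geq2$. Adding to $g_0$ the identity of $\OO(-j)$ increases $a_j$ and $b_j$ by one, and changes neither $\delta(g_0)$ nor the bounds on the poles. We may therefore assume that $b_0$ and $a_1,\dots,a_n$ are divisible by $u$.

Let $\theta:P^{\mathrm{even}}|_V\to\OO^N|_V$ be the identity on the summands $\OO$, and a direct sum of copies of
$$U^j:\OO(-j)^u\longrightarrow\OO^u\qquad(j\geq1)$$
on the others. Let $\theta':\OO(-1)^N|_V\to P^{\mathrm{odd}}|_V$ be the identity onto the summands $\OO(-1)$, and a direct sum of copies of
$$U^{1-j}:\OO(-1)^u|_V\longrightarrow\OO(-j)^u|_V\qquad(j\neq1)$$
onto the others. Then $g=\theta g_0\theta'$ is a rational representation. The pole orders of $\theta,\theta',\theta^{-1},\theta'^{-1}$ are at most $0,\nu,\nu,1$ respectively, which gives the bounds in the statement.

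A block of $\theta$ of index $j$ contributes $\upsilon+\upsilon(-1)+\dots+\upsilon(1-j)$ to $\delta(g)$. A block of $\theta'$ contributes $\upsilon$ if $j=0$, and $-\upsilon(-1)-\dots-\upsilon(1-j)$ if $j\geq2$. Since $a_j=b_j$ for $j\geq2$, all the twisted terms cancel:
$$\delta(g)=\alpha+\frac{b_0+a_1+\dots+a_n}{u}\,\upsilon .$$
This proves the proposition.
\end{proof}

\section{Linearization}

\subsubsection*{The method in an example}

Suppose that $d=2$, let $y_0,y_1,y_2$ be linear forms, and let $e\in k^u$ be the first basis vector. In the matrix
$$\begin{pmatrix}0&-y_0e^{T}&0\\0&U&-y_1I_u\\y_2e&0&U\end{pmatrix}$$
the Schur complement of the lower right $2u\times2u$ block is
$$y_0\,e^TU^{-1}y_1U^{-1}e\,y_2=\frac{y_0y_1y_2}{F}.$$
So this rational function is produced by a linear matrix, and the block that we have added is invertible on all of $V$. We now do the same for all the entries of a matrix at once.

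\subsubsection*{The general case}

\begin{prop}\label{linearize}
Let $N,m\geq1$. There are an integer $\kappa$ and maps
$$\GG_{N,m}(A)\longrightarrow\GG_{N+\kappa u,m}(A[t]),\qquad g\longmapsto H_t(g),$$
functorial in the $k$-algebra $A$, with the following properties.
\begin{itemize}
\item[(i)] $H_0(g)=g\oplus U^{\oplus\kappa}$, and $\lambda(g):=H_1(g)$ is linear.
\item[(ii)] If $g$ is linear, then $H_t(g)$ is linear.
\item[(iii)] For $A=k$ we have $[\E_{\lambda(g)}]=\delta(g)+\kappa\upsilon$. If $g^{-1}$ has pole order at most $m'$, then $\lambda(g)^{-1}$ has pole order at most $2m+m'$.
\end{itemize}
\end{prop}

\begin{proof}
Put $w=md$, and choose a $k$-linear projection of $F^{-m}S_{w+1}$ onto its subspace $S_1$. Let $L$ be the linear matrix obtained by applying it to the entries of $g$. Write
$$(g-L)_{ab}=\sum_\mu c_{ab\mu}\,\frac{\mu}{F^m},\qquad c_{ab\mu}\in A,$$
where $\mu$ runs over the monomials of degree $w+1$. If $g$ is linear, all the $c_{ab\mu}$ vanish.

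For each $\mu$ fix a factorization $\mu=y_0y_1\cdots y_w$ into variables, and consider the matrix with $w\times w$ blocks
$$T_\mu=\begin{pmatrix}U&-y_1I_u&&\\&U&\ddots&\\&&\ddots&-y_{w-1}I_u\\&&&U\end{pmatrix}.$$
For $p\leq q$, the block of $T_\mu^{-1}$ in position $(p,q)$ is $y_p\cdots y_{q-1}U^{-(q-p+1)}$. In particular $T_\mu^{-1}$ has pole order at most $m$, and its upper right block is $y_1\cdots y_{w-1}F^{-m}I_u$.

Let $T$ be the direct sum of one copy of $T_\mu$ for each triple $(a,b,\mu)$. Its size is $\kappa u$, where $\kappa=wN^2\dim S_{w+1}$. We define linear matrices $B$, of size $\kappa u\times N$, and $C$, of size $N\times\kappa u$. The triple $(a,b,\mu)$ contributes one entry to each of them:
\begin{itemize}
\item to $B$, the entry $y_w$, in column $b$ and in the first row of the last block of its copy of $T_\mu$;
\item to $C$, the entry $-c_{ab\mu}y_0$, in row $a$ and in the first column of the first block of that copy.
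\end{itemize}
All the other entries are zero. By construction,
\begin{equation}\label{schur}
g=L-CT^{-1}B .
\end{equation}

Put $T_t=(1-t)U^{\oplus\kappa}+tT$. This linear matrix is block triangular with diagonal blocks $U$, so it is invertible over $R[t]$. We define
$$H_t(g)=\begin{pmatrix}I&t\,CT^{-1}\\0&I\end{pmatrix}\begin{pmatrix}g&0\\tB&T_t\end{pmatrix}.$$
This matrix is invertible over $R\otimes A[t]$, its entries have degree one, and its pole order is at most $m$. At $t=0$ it equals $g\oplus U^{\oplus\kappa}$. At $t=1$, by \eqref{schur}, it equals the linear matrix
$$\lambda(g)=\begin{pmatrix}L&C\\B&T\end{pmatrix}.$$
This proves (i). If $g$ is linear then $C=0$, which proves (ii).

The two factors of $H_1(g)$ are block triangular, so \eqref{additive} gives $\delta(\lambda(g))=\delta(g)+\delta(T)=\delta(g)+\kappa\upsilon$. The bound on the poles follows from
$$\lambda(g)^{-1}=\begin{pmatrix}g^{-1}&-g^{-1}CT^{-1}\\-T^{-1}Bg^{-1}&T^{-1}+T^{-1}Bg^{-1}CT^{-1}\end{pmatrix}.$$
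This proves (iii).
\end{proof}

\section{Stable classification of linear representations}

\subsection{Existence and uniqueness}

If $[\E_M]=[\E_{M'}]$, the two sheaves have the same multiplicity along each component of $X$, so $\det M$ and $\det M'$ are proportional. The assumption on determinants in part (b) below is therefore only a normalization.

\begin{thm}\label{main}
Let $X\subset\PP^n$ be any hypersurface, and put $\ell=3\lceil n/d\rceil+7$.
\begin{itemize}
\item[(a)] For every $\alpha\in\N(X)$ and every $c\gg0$ there is a linear representation $M$ with $[\E_M]=\alpha+c[\E_U]$ and $F^{\ell}\E_M=0$.
\item[(b)] Let $M,M'$ be linear representations with the same determinant. Then $[\E_M]=[\E_{M'}]$ if and only if, for some $c$, the matrices $M\oplus U^{\oplus c}$ and $M'\oplus U^{\oplus c}$ are joined by a chain of polynomial paths of linear representations.
\end{itemize}
\end{thm}

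\begin{proof}
(a) Take $g$ as in Proposition \ref{rational}, and apply Proposition \ref{linearize} with $m=\nu+2$ and $m'=\nu+3$. The linear representation $\lambda(g)$ has class $\alpha+c_0\upsilon$ for some $c_0$, and its inverse has pole order at most $3\nu+7=\ell$. For $c\geq c_0$ take $M=\lambda(g)\oplus U^{\oplus(c-c_0)}$.

\medskip
(b) The cokernel of a polynomial path is a coherent sheaf on $\PP^n\times\Aff^1$, flat over $\Aff^1$ and supported in $X\times\Aff^1$. Pull-back is an isomorphism $G_0(X)\to G_0(X\times\Aff^1)$, so all the fibres of this sheaf have the same class. This proves the ``if'' part.

Conversely, assume that $[\E_M]=[\E_{M'}]$, and let $N$ be the common size. The matrix $\gamma=M'M^{-1}\in\GL_N(R_0)$ satisfies $\delta(\gamma)=0$. By \eqref{localization}, its class in $K_1(V)$ comes from $k^*\otimes K_0(\PP^n)$.

The ring $K_0(\PP^n)$ is generated by $y=1-[\OO(-1)]$, and the isomorphism $U$ shows that $uy=0$ in $K_0(V)$. Every element of $k^*$ is a $u$-th power, so $k^*\otimes y^j$ maps to zero in $K_1(V)$ for $j\geq1$. Hence the class of $\gamma$ is that of a constant. As $\det\gamma=1$, this class is trivial.

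Thus $\gamma\oplus I_{au}$ is a product of elementary matrices over $R_0$, for some $a$. Multiplying their off-diagonal entries by $t$, we get a matrix $\gamma(t)\in\GL_{N+au}(R_0[t])$ with $\gamma(0)=I$ and $\gamma(1)=\gamma\oplus I_{au}$. Put
$$M_0=M\oplus U^{\oplus a},\qquad M_1=M'\oplus U^{\oplus a},\qquad g(t)=\gamma(t)M_0 .$$
Then $g(t)$ belongs to $\GG_{N+au,m}(k[t])$ for some $m\geq1$, and it goes from $M_0$ to $M_1$. By Proposition \ref{linearize}, $H_t(M_0)$, $\lambda(g(t))$ and $H_{1-t}(M_1)$ are polynomial paths of linear representations. They join successively
$$M_0\oplus U^{\oplus\kappa},\qquad\lambda(M_0),\qquad\lambda(M_1),\qquad M_1\oplus U^{\oplus\kappa},$$
so we can take $c=a+\kappa$.
\end{proof}

\subsection{The space of linear representations}

Let $\LL_\infty(A)$ be the direct limit of the sets $\LL_{au}(A)$ under the maps $M\mapsto M\oplus U$. The algebras $\Delta^p=k[t_0,\dots,t_p]/(\sum t_j-1)$ form a simplicial ring. We call the simplicial set $\LL_\infty(\Delta^\bullet)$ the \emph{stable space of linear representations}, and its homotopy groups the \emph{algebraic homotopy groups}. Its edges are the polynomial paths. In the same sense, $\GL_\infty(R_0\otimes\Delta^\bullet)$ is the space of algebraic maps from $V$ to $\GL_\infty$.

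\begin{thm}\label{homotopy}
The maps $M\mapsto M\cdot(U^{\oplus a})^{-1}$ induce a weak homotopy equivalence
$$\LL_\infty(\Delta^\bullet)\longrightarrow\GL_\infty(R_0\otimes\Delta^\bullet).$$
Consequently $\pi_i\LL_\infty(\Delta^\bullet)\simeq K_{i+1}(V)$ for all $i\geq0$.
\end{thm}

\begin{proof}
Right multiplication by $(U^{\oplus a})^{-1}$ identifies $\bigcup_m\GG_{au,m}(A)$ with $\GL_{au}(R_0\otimes A)$, and turns the addition of $U$ into the usual stabilization. The map in the statement is therefore the direct limit of the inclusions
$$\LL_N(\Delta^\bullet)\subset\GG_{N,m}(\Delta^\bullet),\qquad u\mid N,\quad m\geq1 .$$
Let $\mathbf L\subset\mathbf G$ be the geometric realizations of the two limits.

A continuous map of pairs $(D^j,\partial D^j)\to(\mathbf G,\mathbf L)$, where $D^j$ is a disc of dimension $j\geq0$, factors through a finite stage $(N,m)$ by compactness. Substituting elements of $A$ for $t$ in Proposition \ref{linearize}, we get a natural map
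$$\GG_{N,m}(A)\times A\longrightarrow\GG_{N+\kappa u,m}(A).$$
Take $A=\Delta^\bullet$, and restrict the second factor to an edge joining $0$ to $1$. This gives a simplicial homotopy. By (i), it starts at the stabilization map and ends in $\mathbf L$. By (ii), it keeps the linear representations inside $\mathbf L$. So every map of pairs as above can be deformed, through maps of pairs, into $\mathbf L$. Hence $\mathbf L\subset\mathbf G$ is a weak equivalence.

The homotopy groups of $\GL_\infty(R_0\otimes\Delta^\bullet)$ are the Karoubi--Villamayor groups $KV_{i+1}(R_0)$. They coincide with Quillen's groups $K_{i+1}(R_0)$ because $R_0$ is regular \cite[Ch.~IV, \S11]{We}.
\end{proof}

\section{Algebraic cycles}

\subsection{The cycle of a linear representation}

Let $\tau:G_0(X)_\QQ\to\CH_*(X)_\QQ$ be the Riemann--Roch map. It is an isomorphism and commutes with proper direct images \cite[Thm.~18.3, Cor.~18.3.2]{Fu}. We say that $z\in\CH_*(X)_\QQ$ has \emph{degree zero} if $i_*z=0$, that is, if its component of each dimension has degree zero. Every class is the sum of such a class and of a rational combination of linear sections.

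\begin{defn}
The \emph{cycle} of a linear representation $M$ of size $N$ is
$$\cyc(M)=\tau\Bigl([\E_M]-\frac Nu\,\upsilon\Bigr)\in\CH_*(X)_\QQ .$$
\end{defn}

This class has degree zero by \eqref{push}. It does not depend on the choice of $U$: twisting is unipotent on $G_0(X)$, so \eqref{upsilon} determines $\upsilon/u$ in $G_0(X)_\QQ$.

Suppose that $X$ is smooth, with hyperplane class $h$. A class $z$ of degree zero satisfies $d\,h\cdot z=i^*i_*z=0$, so $hz=0$. Moreover $\tau=\td(X)\cdot\ch$, and $\td(X)$ is a polynomial in $h$ with constant term $1$. Together with \eqref{upsilon}, this gives
\begin{equation}\label{chern}
\ch[\E_M]=\frac{N}{1+e^{-h}+\dots+e^{-(d-1)h}}+\cyc(M).
\end{equation}

\begin{thm}\label{cycles}
Let $X$ be any hypersurface, and let $z\in\CH_*(X)_\QQ$ have degree zero. There are an integer $a>0$ and a linear representation $M$ with $\cyc(M)=az$ and $F^\ell\E_M=0$.
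\end{thm}

\begin{proof}
Choose $a>0$ and $\alpha\in G_0(X)$ with $\tau(\alpha)=az$. Then $\tau(i_*\alpha)=0$. As $K_0(\PP^n)$ is torsion-free, $i_*\alpha=0$; thus $\alpha\in\N(X)$ and $\chi(\alpha)=0$. Theorem \ref{main} gives $M$ with $[\E_M]=\alpha+c\upsilon$ and $F^\ell\E_M=0$. Its size is $cu$, so $\cyc(M)=\tau(\alpha)$.
\end{proof}

\subsubsection*{Cubic threefolds}

Let $X\subset\PP^4_\CC$ be a smooth cubic threefold. We have $\operatorname{Pic}X=\ZZ h$ and $\CH_0(X)=\ZZ$. So $c_2$ identifies the kernel of $i_*:G_0(X)\to K_0(\PP^4)$ with the group of $1$-cycles of degree zero modulo rational equivalence. The Abel--Jacobi map identifies the latter with the intermediate Jacobian $J(X)$ \cite{BS,Mu}.

Theorem \ref{main} then says that two linear representations $M,M'$ with determinant $F^r$ are stably joined by polynomial paths exactly when $c_2[\E_M]-c_2[\E_{M'}]$ vanishes in $J(X)$. This is a stable form, valid for all $r$, of the description of Pfaffian representations in \cite{MT,Dr}.

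\subsubsection*{The Hodge conjecture}

Let $k=\CC$. A \emph{Hodge class} in $H_{2j}(X,\QQ)$ is a class given by a morphism of mixed Hodge structures $\QQ(j)\to H_{2j}(X,\QQ)$. It has degree zero if its image in $H_{2j}(\PP^n,\QQ)$ vanishes.

\begin{cor}\label{hodge}
The following statements are equivalent.
\begin{itemize}
\item[(i)] The Hodge conjecture holds for all smooth complex projective varieties.
\item[(ii)] On every complex projective hypersurface $X$, every Hodge class of degree zero is a rational multiple of the homology class of $\cyc(M)$, for some linear representation $M$ of $X$.
\end{itemize}
\end{cor}

\begin{proof}
By \cite[Thm.~7.9]{Ja}, statement (i) implies that the Hodge classes in the homology of any projective variety are algebraic. Then (ii) follows from Theorem \ref{cycles}.

For the converse we use the standard reduction to hypersurfaces, by induction on the dimension $m$ of a smooth projective variety $Y$. The case $m=0$ is trivial. For $m\geq1$, choose a finite birational morphism $f:Y\to X$ onto a hypersurface of $\PP^{m+1}$, and let $\beta\in H_{2j}(Y,\QQ)$ be a Hodge class. The class $f_*\beta$ differs from a Hodge class of degree zero by a multiple of a linear section, so it is algebraic by (ii). Since $f_*$ is surjective on cycles with rational coefficients, we may assume that $f_*\beta=0$.

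Let $Z\subset Y$ be the preimage of a proper closed subset of $X$ outside which $f$ is an isomorphism. The class $\beta$ vanishes in the Borel--Moore homology of $Y\setminus Z$, so it comes from $Z$. By \cite[Cor.~8.2.8]{De} and the semisimplicity of polarizable Hodge structures, it is the image of a Hodge class on a resolution of $Z$. That class is algebraic by induction.
\end{proof}

\subsection{Ulrich bundles in positive characteristic}

In positive characteristic the Frobenius morphism maps a thickened hypersurface into a reduced one. We combine this with the passage from $\OO(1)$ to $\OO(q)$ due to Eisenbud and Schreyer \cite{ES}, in the form given in \cite{B2}.

\begin{thm}\label{charp}
Let $k$ have characteristic $p>0$, let $X$ be a smooth hypersurface, and let $z\in\CH_*(X)_\QQ$ have degree zero. There is a linear representation $M$ such that $\E_M$ is an Ulrich bundle on $X$ and $\cyc(M)$ is a positive multiple of $z$. In particular, $\CH^*(X)_\QQ$ is spanned by the powers of $h$ and the Chern characters of Ulrich bundles.
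\end{thm}

\begin{proof}
Let $q\geq\ell$ be a power of $p$, and let $\phi:\PP^n\to\PP^n$ raise the coordinates to the $q$-th power. Then $\phi^*F=F'^q$, where $F'$ is obtained by taking the $q$-th roots of the coefficients of $F$. The hypersurface $X'=\{F'=0\}$ is smooth, and $\phi:X'\to X$ is finite and surjective. Its hyperplane class $h'$ satisfies $\phi^*h=qh'$.

Choose $z'\in\CH_*(X')_\QQ$ with $\phi_*z'=z$. It has degree zero by the projection formula. Theorem \ref{cycles} gives a linear representation $M'$ of $X'$, of size $N'>0$, with $\cyc(M')=az'$ for some $a>0$ and $F'^q\E_{M'}=0$.

Let $\rho:(\PP^1)^{n-1}\to\PP^{n-1}$ be the quotient by the symmetric group, which is finite and flat, and put
$$W=\rho_*\OO(q-1,\,2q-1,\,\dots,\,(n-1)q-1).$$
This is a vector bundle, and $H^*(W(-qj))=0$ for $1\leq j\leq n-1$ by the K\"unneth formula. Let $\pi$ be the projection to $\PP^{n-1}$ from a point outside $X'$, and set
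$$\E=\phi_*(\E_{M'}\otimes\pi^*W).$$
This sheaf is killed by $F$. Since $\pi_*\E_{M'}$ is trivial of rank $N'$, we have
$$H^*(\E(-j))=H^*(W(-qj))^{N'}=0\qquad\text{for }1\leq j\leq n-1 .$$
Hence $\E=\E_M$ for a linear representation $M$ of $X$, and $\E$ is an Ulrich bundle on $X$.

It remains to compute its cycle. By \eqref{chern} and the relation $h'z'=0$, the Chern character of $[\E_{M'}\otimes\pi^*W]\in G_0(X')$ is the sum of $a\rk(W)z'$ and a polynomial in $h'$. The Todd classes of $X'$ and $X$ are polynomials in the hyperplane classes, and $\phi_*$ sends polynomials in $h'$ to polynomials in $h$. By Grothendieck--Riemann--Roch, $\ch\E$ is therefore the sum of $a\rk(W)z$ and a polynomial in $h$. Comparing with \eqref{chern}, we see that $\cyc(M)-a\rk(W)z$ is a polynomial in $h$ which is killed by $i_*$. Such a class vanishes, so $\cyc(M)=a\rk(W)z$.
\end{proof}

\end{document}
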